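\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Calabi-Yau orders and Cayley sums of polygons}
\author{Claude}
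\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dimer models provide a noncommutative crepant resolution for every three-dimensional Gorenstein toric singularity. Van den Bergh conjectured that such resolutions exist in all dimensions, although from dimension four on they cannot always be toric orders. We prove the conjecture for the cone over every three-dimensional lattice polytope of width one. In arbitrary dimension we prove it for all Cayley sums of triangles and centrally symmetric polygons, and hence for the total space of every smoothing component of an isolated Gorenstein toric threefold singularity. The resolutions are built by iterated extensions from a periodic arrangement of lines.
\end{abstract}
\maketitle

\section{Introduction}

A noncommutative crepant resolution (NCCR) of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\neq0$ finitely generated and reflexive, that has finite global dimension and is a maximal Cohen-Macaulay $R$-module \cite{VdB}. For toric $R$ these algebras are Calabi-Yau orders. The NCCR is called toric if $M$ is a sum of modules of rank one.

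In dimension three toric NCCRs are governed by dimer models. Broomhead \cite{Br} used dimer models to show that every Gorenstein toric threefold has one, and Bocklandt \cite{Bo} showed that every $3$-Calabi-Yau toric order arises from a dimer model on a torus.

This picture breaks down in dimension four, where \v{S}penko and Van den Bergh found a Gorenstein toric singularity without a toric NCCR \cite[\S10.1]{SV1}. It does have an NCCR with a summand of higher rank \cite{SV2}, and Van den Bergh conjectures that every Gorenstein affine toric variety has an NCCR \cite[Conjecture 3.7]{VdB2}. The conjecture is known for class groups of rank one \cite{VdB,To,MS}, for quasi-symmetric weights \cite{SV1}, and when there is a stacky crepant resolution with fibres of dimension at most one \cite{SV2}. A recent list of known cases, together with further families of toric NCCRs, can be found in \cite{HN}.

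In this paper we study the Cayley sum of $n$ lattice polygons in the plane. Its cone is a Gorenstein toric singularity of dimension $n+2$. For $n=1$ this is the setting of dimer models. For larger $n$ these singularities are the total spaces of Altmann's deformations of toric threefolds \cite{Al}. We count segments as centrally symmetric polygons.

\begin{theorem}[=Theorem \ref{main}]
The cone over the Cayley sum of lattice polygons $P_1,\dots,P_n$ has an NCCR in each of the following cases:
\begin{enumerate}
\item $n\le2$;
\item all $P_i$ except at most one are centrally symmetric;
\item every $P_i$ is a triangle or is centrally symmetric.
\end{enumerate}
\end{theorem}

The first case gives the conjecture for every lattice $3$-polytope whose vertices lie in two parallel planes, in particular for every $3$-polytope of width one (Corollary \ref{prismatoid}). The third gives it for the total space of every smoothing component of an isolated Gorenstein toric threefold singularity (Corollary \ref{smoothing}). In these families the rank of the class group is unbounded, and toric NCCRs need not exist. We do not prove the full conjecture. Even for three arbitrary polygons one combinatorial step is missing, see Remark \ref{open}.

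The proof starts from a periodic family of rank one modules, which we call cells. For $n=1$ they play the role of the faces of a dimer model. For $n>1$ there are extensions between them, but these all point backwards with respect to a time coordinate. As a result the cells generate a hereditary exact category. We construct a rigid generator of this category by adding one cell at a time. The key point is that the obstruction to adding a cell is concentrated at the two ends of each row of cells already present. It therefore suffices to find an order in which each new cell has no extensions to those ends.

After the preliminaries, section \ref{bundles} describes modules as bundles on a cycle graph. Section \ref{cells} introduces the cells and section \ref{rigid} constructs the rigid generator from a suitable order. Section \ref{cy} shows that this generator gives an NCCR. In section \ref{orders} we find the required orders and prove the main theorem. The last section contains examples.

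\section{Acknowledgements}

Several ingredients are borrowed. The bundles of section \ref{bundles} are a variant of Klyachko's filtrations \cite{Kl,Pe}. For one polygon, the lines of section \ref{cells} form a double wiring diagram as used by Fock and Marshakov \cite{FM}. Our slices are modelled on the windows of geometric invariant theory \cite{HL}. Tilting objects were constructed by universal extensions in \cite{HP,SV2}, in situations where the extensions form no oriented cycles. To deal with cycles we use the idea of silting reduction \cite{AI,IY}.

\section{Preliminaries}

\subsection{Cayley sums}
A \emph{polygon} is the convex hull of a finite subset of $\Z^2$ with at least two points. Throughout, $P_1,\dots,P_n$ are polygons whose Minkowski sum is two-dimensional. Put
\[
B=\C[t_1,\dots,t_n]\subset K=\C[t_1^{\pm1},\dots,t_n^{\pm1}],
\]
both graded by $\Z^n$. The cone over the \emph{Cayley sum} is spanned by the vectors $(v,\varepsilon_i)\in\Z^2\times\Z^n$, where $v$ is a vertex of $P_i$ and $\varepsilon_i$ is the $i$-th basis vector. Its toric ring is
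\[
R=\bigoplus_{m\in\Z^2}B\,r_m,\qquad r_m=z^m\prod_it_i^{-\min\<m,P_i\>}.
\]
This is a $\Z^{n+2}$-graded normal Gorenstein domain of dimension $n+2$. We write $\m$ for its graded maximal ideal.

\subsection{The boundary cycle}
Choose coordinates on $\Z^2$ such that no side of any $P_i$ is vertical. Orient each side from left to right and regard it as a vector $e=(w_e,h_e)$ with $w_e>0$. The sides of $P_i$ have \emph{colour} $i$. The boundary of $P_i$ consists of a lower and an upper path. A segment has one lower and one upper side, which we treat as different sides.

List all lower sides by increasing slope and all upper sides by decreasing slope, breaking ties arbitrarily. This gives two paths $C^-$ and $C^+$ from a \emph{left node} to a \emph{right node}. Their union is a cycle graph $C$, which subdivides the boundary of $\sum P_i$. A node of $C$ is a tuple $c=(c_1,\dots,c_n)$ with $c_i$ a vertex of $P_i$, and a side of colour $i$ changes only $c_i$. The nodes for which $c_i$ lies in a given arc of vertices of $P_i$ form an arc of $C$.

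For $x\in\R^2$ let $C_x$ be the set of nodes at which all $\<x,c_i\>$ are minimal. It is connected, and every vertex of $P_i$ minimizing $x$ occurs in one of its nodes. Every side lies in $C_x$ for some nonzero $x\in\Z^2$.

\section{Bundles on the boundary cycle}\label{bundles}

\subsection{Definition}
\begin{definition}
A \emph{bundle} $A$ on $C$ or $C^\pm$ is a finitely generated graded $K$-module $V$ with, for every node $c$, a graded free $B$-submodule $A_c$ spanning $V$. For every side $cc'$ of colour $i$ we require that $A_c$ has a homogeneous basis $(b_k)$ such that $(t_i^{a_k}b_k)$ is a basis of $A_{c'}$ for some integers $a_k$. Morphisms are graded $K$-linear maps respecting these submodules. A short sequence is \emph{exact} if its restriction to every side is split exact.
\end{definition}

Bundles form an exact category with tensor products, duals and internal $\cHom$, all defined node by node. We always sum $\Hom$ and $\Ext$ over the shifts of the $\Z^n$-grading, so that they are graded $B$-modules. All subcategories are closed under these shifts.

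For a bundle $H$ on $C$ consider the complex of free $B$-modules
\[
Q(H)=\Big[\bigoplus_{cc'}H_c\cap H_{c'}\longrightarrow\bigoplus_cH_c\Big]
\]
in degrees $0$ and $1$, with the boundary map of the cycle as differential. Its $H^0$ is $H^0(H):=\bigcap_cH_c$. Summation gives a map $H^1Q(H)\to V$, whose kernel and image we denote by
\[
E(H)\qquad\text{and}\qquad I(H)=\textstyle\sum_cH_c.
\]
On $C^\pm$ we define $Q^\pm(H)$ in the same way, omitting the left and right node from the second sum. The functors $Q$ and $Q^\pm$ are exact.

\begin{lemma}\label{ext}
Let $H=\cHom(A,A')$. On $C$ we have $\Hom(A,A')=H^0(H)$ and $\Ext^1(A,A')=E(H)$. On $C^\pm$ the complex $Q^\pm(H)$ computes $\RHom(A,A')$.
\end{lemma}
\begin{proof}
The statements about $\Hom$ are clear. Given an extension of $A$ by $A'$, choose a splitting on each side. At a node $c$ where two sides meet, the splittings differ by an element $h_c\in H_c$, and on $C$ these elements sum to zero. Other splittings change $(h_c)$ by a coboundary. Conversely any such $(h_c)$ defines an extension, with the partial sums as splittings.

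On $C^\pm$ it follows that $\Ext^1(A,-)$ is right exact. In any exact category this implies $\Ext^k=0$ for $k\ge2$, since every higher extension is a Yoneda product.
\end{proof}

\subsection{Line bundles}
Let $\psi$ be an integer function on the disjoint union of the vertex sets of the $P_i$. It defines a line bundle $L_\psi$ with
\[
(L_\psi)_c=\prod_it_i^{-\psi(c_i)}B\subset K.
\]
If $\psi\le\psi'$ then $L_\psi\subset L_{\psi'}$. We write $\psi(e)$ for the \emph{increment} of $\psi$ along a side $e$, from left to right. Adding a constant on some $P_i$ only shifts the grading, so $L_\psi$ is determined up to shift by its increments. These are arbitrary, except that the lower and upper increments of each $P_i$ have the same sum. An element $m\in\Z^2$ defines the function $\<m,-\>$, and we call $A(m)=A\otimes L_m$ a \emph{translate} of $A$.

Let $Z(\psi)$ be the full subgraph of $C$ on the nodes with $\psi(c_i)\ge0$ for all $i$. In degree zero $Q(L_\psi)$ is the chain complex of $Z=Z(\psi)$, and $Q^\pm(L_\psi)$ is a relative chain complex. This gives the following description.
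\begin{itemize}
\item[Z1] $H^0(L_\psi)_0\ne0$ if and only if $Z=C$, and $E(L_\psi)_0=\tilde H_0(Z,\C)$.
\item[Z2] $H^0Q^\pm(L_\psi)_0\ne0$ if and only if $Z\supset C^\pm$. A basis of $H^1Q^\pm(L_\psi)_0$ is given by the components of $Z\cap C^\pm$ that contain neither the left nor the right node.
\end{itemize}
The other degrees are obtained by adding constants to $\psi$.

We call $\psi$ \emph{unimodal} if its nonempty sublevel sets on each $P_i$ are arcs. In that case $-\psi$ is unimodal too. A node $c$ is a \emph{minimum} of $\psi$ if $\psi(c_i)=\min_{P_i}\psi$ for all $i$, and a \emph{maximum} is defined likewise. We call $\psi$ \emph{nearly linear} if there is an $x\in\R^2$ with $|\psi(e)-\<x,e\>|<1$ for all sides $e$.

\begin{lemma}\label{line}
\leavevmode
\begin{enumerate}
\item If $\psi$ is unimodal with a minimum $c$, then $E(L_\psi)=0$ and $H^0(L_\psi)=(L_\psi)_c$.
\item If $\psi$ is unimodal, then $E(L_\psi)$ vanishes at all primes of $B$ of height one.
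\item If $\psi$ is nearly linear, then $E(L_\psi(m))=0$ for all $m$.
\item For any $\psi$ the $R$-module $\bigoplus_mE(L_\psi(m))$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In each degree the complement of $Z$ is a union of arcs through $c$. Hence $Z$ is connected or empty, and $Z=C$ if $c\in Z$.

(2) After inverting all $t_j$ with $j\ne i$, only $P_i$ contributes to the complement of $Z$, so $E$ vanishes. Every prime of height one contains at most one variable.

(3) Near linearity is preserved by translation. It implies that $\psi(e)\ge0$ if $\<x,e\>\ge0$ and that $\psi(e)\le0$ if $\<x,e\>\le0$. So $\psi$ is unimodal and each node of $C_x$ is a minimum.

(4) View $\mu\in\Z^{n+2}$ as a function that is affine on each $P_i$, with a common linear part. The degree $\mu$ part of the module depends only on the set $N$ of vertices where $\psi+\mu<0$. Multiplication by a monomial of $R$ is bijective if it does not change $N$. Fix an $N$ for which this part is nonzero. By Dickson's lemma, applied to $|\psi+\mu|$, there are finitely many degrees with this $N$ such that any other is obtained from one of them by adding some $\nu$ with $\nu\le0$ on $N$ and $\nu\ge0$ elsewhere. It suffices to show that $\nu\ge0$.

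Suppose not, and let $x$ be the linear part of $\nu$. For some $i$, all vertices of $P_i$ minimizing $x$ then lie in $N$, so $C_x$ misses $Z$. A vertex in $N$ that does not minimize $x$ has a neighbour with a smaller, hence negative, value of $\nu$. Thus every vertex in $N$ is joined within $N$ to one minimizing $x$. The complement of $Z$ is therefore connected, which contradicts Z1.
\end{proof}

\subsection{Reflexive modules}\label{reflexive}
Finitely generated graded reflexive $R$-modules are equivalent to finite-dimensional vector spaces with a finite filtration for each ray of the cone \cite{Kl,Pe}. For a bundle $A$ on $C$, the module $A_c[t_j^{-1}:j\neq i]$ depends only on the vertex $c_i$ and amounts to a filtration of $V_0$. The intersection of these modules over $i$ is $A_c$. Hence $M(A)=\bigoplus_mH^0(A(m))z^m$ is the reflexive module defined by these filtrations, and
\[
\Hom_R(M(A),M(A'))=\bigoplus_m\Hom(A,A'(m))z^m.
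\]

\section{Cells and slices}\label{cells}

\subsection{Definition}
Choose a real \emph{offset} $\delta_e$ for each side. The \emph{lines} of $e$ are given by $\<x,e\>+\delta_e\in\Z$, where $x=(p,q)\in\R^2$. We call $q$ the \emph{time}. Two different sides are \emph{linked} if both are lower sides, or both are upper sides of the same polygon. A time is \emph{critical} if lines of two linked sides meet at that time. We take the offsets generic. Then the critical times are discrete, $0$ is not critical, and each critical time comes from just one linked pair.

\begin{definition}
Let $q$ be noncritical. A line bundle $L_\chi$ is a \emph{cell} with coordinates $(p,p_1,\dots,p_n,q)$ if
\[
\chi(e)=\begin{cases}\lfloor pw_e+qh_e+\delta_e\rfloor&\text{for every lower side }e,\\
\lfloor p_iw_e+qh_e+\delta_e\rfloor&\text{for every upper side $e$ of }P_i,\end{cases}
\]
and none of the arguments is an integer. The cells at time $q$ form a \emph{slice}. We identify cells that differ by a shift, and normalize $\chi$ to vanish at the left node.
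\end{definition}

As $p_i$ increases, the sum of the upper increments of $P_i$ runs through all integers. So for generic $p$ there is exactly one cell with first coordinate $p$, and a slice is a sequence of cells indexed by $\Z$. Passing from a cell to its right neighbour raises one lower and one upper increment of a single polygon by $1$. We call the difference a \emph{step}. A step takes the values $0$ and $1$, and it is nearly linear, with $x=(\epsilon,0)$.

The slice is constant between critical times. We number the slices $T_j$, $j\in\Z$, in order of time, with $T_0$ at time $0$. Translation permutes the slices, and there are finitely many cells up to translation. Each cell lies in only finitely many slices, because some linked pair is not parallel.

The slice $T_{j+1}$ arises from $T_j$ in one of two ways.
\begin{itemize}
\item[CL] Lines of two lower sides $e,e'$ cross, where $e$ precedes $e'$ on $C^-$. At each crossing point one cell $\chi$, with neighbours $\chi_-\le\chi_+$, is replaced by a cell $\chi'$. The steps $\chi-\chi_-$ and $\chi_+-\chi'$ raise $e$, and the steps $\chi_+-\chi$ and $\chi'-\chi_-$ raise $e'$.
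\item[CU] Lines of two upper sides of $P_i$ cross. Let $y$ be the indicator function of the vertices between these sides on the upper path of $P_i$. At each crossing point the consecutive cells $\chi_0,\dots,\chi_r$ with a certain value at the right vertex of $P_i$ are replaced by $\chi_0+y,\dots,\chi_r+y$.
\end{itemize}
In both cases the \emph{new} cells of $T_{j+1}$ form finite \emph{runs}, one for each crossing point. Each run is flanked by cells that belong to both slices.

\subsection{Extensions between cells}
\begin{lemma}\label{time}
Let $L=L_\chi\in T_j$ and $L'=L_{\chi'}\in T_{j'}$ with $j\le j'$.
\begin{enumerate}
\item $\chi'-\chi$ is unimodal and has a minimum. In particular $\Ext^1(L,L')=0$.
\item Restriction to $C^-$ is bijective on $\Hom(L,L')$ and $\Ext^1(L,L')$.
\item Restriction to $C^+$ is bijective on $\Hom(L',L)$ and $\Ext^1(L',L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
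Put $\psi=\chi'-\chi$ and take coordinates with $q'\ge q$. On a lower side, $\psi(e)$ weakly has the sign of $(p'-p)+(q'-q)h_e/w_e$. So there is a node $c$ of $C^-$ such that the increments are $\le0$ before $c$ and $\ge0$ after $c$. In the same way the upper increments of each single polygon are first $\ge0$ and then $\le0$. This proves (1), with minimum $c$.

In each degree of $L_\psi$, either $Z=C$ or $C^-\setminus Z$ is an interval containing $c$. This gives (2) by Z1 and Z2. In each degree of $L_{-\psi}$, either $Z$ is empty or $Z\cap C^-$ is an interval containing $c$. So $Z\supset C^+$ implies $Z=C$, and the components of $Z$ not containing $c$ are exactly those listed in Z2. This gives (3).
\end{proof}

Let $\cE$ be the exact category of bundles on $C$ that have a finite filtration by cells.

\begin{lemma}\label{hereditary}
In $\cE$ we have $\Ext^k=0$ for $k\geq2$. For $A,A'\in\cE$ the $B$-module $I(\cHom(A,A'))$ has projective dimension at most one.
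\end{lemma}
\begin{proof}
For an exact sequence $0\to H'\to H\to H''\to0$ the map $I(H)\to I(H'')$ is onto, and the snake lemma gives
\begin{equation}\label{defect}
(I(H)\cap V')/I(H')\cong\coker\big(E(H)\to E(H'')\big).
\end{equation}
Take filtrations of $A$ and $A'$ by cells and assign to each factor a slice containing it. By Lemma \ref{time}(1) we can reorder the factors so that earlier ones occur as subobjects. Then $H=\cHom(A,A')$ has a filtration by line bundles $L_\psi$ with $\psi$ unimodal, in which an initial sequence of factors have a maximum and all remaining ones have a minimum.

Let $H'$ be the first factor. We claim that \eqref{defect} vanishes. If all factors have a minimum, then $E(H'')=0$. Otherwise $H'$ has a maximum $c$ and $I(H')=H'_c$ is free. By Lemma \ref{line}(2) the module \eqref{defect} vanishes in height one, so it is zero because $B$ is normal. By induction $I(H)$ has a filtration with factors $I(L_\psi)$.

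It follows that the Hilbert function of $I(\cHom(A,-))$ is additive on exact sequences in $\cE$. By \eqref{defect} the functor $\Ext^1(A,-)$ is right exact on $\cE$, which proves the first statement.

If $\psi$ has a maximum then $I(L_\psi)$ is free. If it has a minimum $c$, then $E=0$ and $0\to Q^0/H^0\to Q^1\to I\to0$ is exact. Here $Q^0/H^0$ is free, because $H^0=(L_\psi)_c$ projects isomorphically onto the summand of a side at $c$.
\end{proof}

Let $\cD$ be the idempotent completion of the bounded derived category of $\cE$, and let $\cD^\pm$ be that of the category of bundles on $C^\pm$. We write $\Hom^*$ for the morphisms of all cohomological degrees. Restriction defines triangle functors $\cD\to\cD^\pm$, and parts (2) and (3) of Lemma \ref{time} hold for $\Hom^*$.

\subsection{Slices as tilting subcategories}
Let a side $e$ precede a side $e'$ on $C^\pm$. Let $u$ be the indicator function of the vertices to the left of $e$ on its own polygon, and $v$ that of the vertices to the right of $e'$ on its own polygon. On each side of $C^\pm$ one of $u,v$ vanishes at both nodes. Therefore the Koszul sequence
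\begin{equation}\label{koszul}
0\to L_\chi\to L_{\chi+u}\oplus L_{\chi+v}\to L_{\chi+u+v}\to0
\end{equation}
is exact on $C^\pm$.

\begin{lemma}\label{generate}
The thick subcategory of $\cD^+$ generated by a slice contains all line bundles.
\end{lemma}
\begin{proof}
Up to shift, a line bundle on $C^+$ is a point of the lattice of increments. The terms of \eqref{koszul} are the corners of a unit square, so any three corners of a unit square generate the fourth. A slice is a monotone lattice path along which every coordinate runs from $-\infty$ to $+\infty$. Any lattice point lies on a path obtained from it by finitely many transpositions of consecutive steps.
\end{proof}

For a set $\Omega$ of cells and $X,Y\in\cE$ we put
\[
\Theta_\Omega(X,Y)=\Big(\bigoplus_{W\in\Omega}\Ext^1(W,Y)\otimes_B\Ext^1(X,W)\Big)\Big/\big(\eta f\otimes\zeta-\eta\otimes f\zeta\big),
\]
where $f$ runs over the morphisms between cells in $\Omega$.

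\begin{lemma}\label{junction}
If $T$ is a slice and $X,Y$ are cells, then $\Theta_T(X,Y)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{time}(1) we may assume that $X$ lies in a later and $Y$ in an earlier slice than $T$. Then all groups involved can be computed on $C^+$. There $T$ has no higher self-extensions and generates $X$, so
\[
\RHom(X,Y)\cong\RHom(T,Y)\otimes^{\mathbf L}_T\RHom(X,T).
\]
Both factors lie in degrees at most $1$. Hence $\Theta_T(X,Y)$ is the cohomology in degree $2$, which vanishes by Lemma \ref{ext}.
\end{proof}

\section{Rigid generators}\label{rigid}

Call $A\in\cE$ \emph{rigid} if $\Ext^1(A,A(m))=0$ for all $m\in\Z^2$. Every cell is rigid by Lemma \ref{line}(3). A translation invariant set $\Omega$ of cells is \emph{resolved} if there is a rigid $A$, filtered by cells in $\Omega$, whose translates generate the same thick subcategory of $\cD$ as $\Omega$. The empty set is resolved.

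\begin{lemma}\label{add}
Let $\Omega$ be resolved and let $L$ be a cell with $\Theta_\Omega(L,Y)=0$ for all cells $Y$. Then the union $\Omega'$ of $\Omega$ and the translates of $L$ is resolved.
\end{lemma}
\begin{proof}
Let $A$ be a rigid object for $\Omega$ and let $\cS$ be the thick subcategory generated by $\Omega$. Summed over translates, $\Hom$ and $\Ext^1$ between objects of $\cE$ are finitely generated $R$-modules, by section \ref{reflexive} and Lemma \ref{line}(4). So the universal extensions and approximations below exist.

\emph{Step 1.} Suppose that $X,Y\in\cD$ satisfy $\Hom(X,A(m)[k])=0=\Hom(A(m),Y[k])$ for all $m$ and all $k>0$. We claim that
\begin{equation}\label{quotient}
\Hom_\cD(X,Y[1])\to\Hom_{\cD/\cS}(X,Y[1])\quad\text{is bijective}
\end{equation}
(compare \cite{IY}). Each $S\in\cS$ is a bounded complex of summands of sums of translates of $A$. Every map $X\to S$ factors through the stupid truncation $S^{\ge0}$, and every map $S^{\ge0}\to Y[k]$ with $k>0$ vanishes. This gives injectivity. A morphism in the quotient is represented by a map $g:X\to Y'$, where $Y[1]\to Y'\to S\to Y[2]$ is a triangle. The map $S^{\ge0}\to S$ lifts to $Y'$. After subtracting from $g$ a map through $S^{\ge0}$, its composite to $S$ vanishes, so it lifts to $Y[1]$. This gives surjectivity.

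\emph{Step 2.} Choose a universal extension $0\to W_0\to L_1\to L\to0$ and a left approximation $f:L_1\to W_1$, with $W_0,W_1$ finite sums of cells in $\Omega$. This means that for all $W\in\Omega$ the maps $\Hom(W_0,W)\to\Ext^1(L,W)$ and $\Hom(W_1,W)\to\Hom(L_1,W)$ are onto. Then
\[
\Hom(W_1,-)\to\Hom(W_0,-)\to\Ext^1(L,-)\to0
\]
is exact on $\Omega$. Tensor this over $\Omega$ with $\Ext^1(-,Y)$. As $\Theta_\Omega(L,Y)=0$, the map $\Ext^1(W_1,Y)\to\Ext^1(W_0,Y)$ is onto. So $\Ext^1(L_1,Y)$ is spanned by the images of $\Ext^1(W_1,Y)$ and $\Ext^1(L,Y)$. For $Y\in\Omega'$ the second image is zero, by universality or by rigidity of $L$.

Complete $f$ to a triangle $X\to L_1\to W_1\to X[1]$. Then $X\cong L$ in $\cD/\cS$. Using Lemma \ref{hereditary} we get $\Hom(X,Y[k])=0$ for all $k>0$ and all $Y$ filtered by $\Omega'$.

\emph{Step 3.} Form universal extensions
\[
0\to A_0\to L'\to L\to0,\qquad0\to L'\to L''\to A_1\to0,
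\]
with $A_0,A_1$ sums of translates of $A$. Since $A$ is rigid, $\Ext^1(L'',A(m))$ and $\Ext^1(A(m),L'')$ vanish for all $m$. We have $L''\cong X$ in $\cD/\cS$, so two applications of \eqref{quotient} give
\[
\Ext^1(L'',L''(m))\cong\Hom_\cD(X,L''(m)[1])=0.
\]
Thus $A\oplus L''$ is a rigid object for $\Omega'$.
\end{proof}

Given $\Omega$ and $L$, call a cell $W\in\Omega$ \emph{null} if the summand indexed by $W$ maps to zero in $\Theta_\Omega(L,Y)$ for all cells $Y$. Lemma \ref{add} applies when all cells of $\Omega$ are null.

\begin{lemma}\label{null}
A cell $W\in\Omega$ is null in each of the following cases:
\begin{enumerate}
\item $\Ext^1(L,W)=0$;
\item $W$ lies in a slice contained in $\Omega$;
\item $W$ lies in a finite interval of a slice, which is contained in $\Omega$ and whose first and last cells are null.
\end{enumerate}
\end{lemma}
\begin{proof}
Case (1) is trivial and (2) is Lemma \ref{junction}. For (3) let $T$ be the slice. Map the summands indexed by the interval naturally to $\Theta_\Omega(L,Y)$, and map the other summands of $T$ to zero. This respects the relations coming from morphisms between neighbours in $T$, because the first and last cell are null.

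The difference of two cells of $T$ has a minimum at the left or the right node. By Lemma \ref{line}(1), the morphisms between neighbours therefore generate all morphisms in $T$ over $B$. So our map factors through $\Theta_T(L,Y)=0$.
\end{proof}

The slice $T_0$ is periodic under translation by $(1,0)$. An \emph{end} of a subset $U\subset T_0$ is a cell of $U$ with a neighbour outside $U$.

\begin{definition}
Let $L_1,\dots,L_N$ represent the cells of $T_0$ modulo $(1,0)$, and let $U_h\subset T_0$ be the union of the first $h$ classes. This order is \emph{admissible} if $\Ext^1(L_h,W(m))=0$ for all $h$, all ends $W$ of $U_{h-1}$ and all $m\in\Z^2$.
\end{definition}

\begin{theorem}\label{generator}
If $T_0$ has an admissible order, then there is a rigid $A\in\cE$ whose translates generate $\cD$.
\end{theorem}
\begin{proof}
We show that the set of all cells is resolved, by repeated use of Lemma \ref{add}. First add $L_1,\dots,L_N$. When $L_h$ is added, $\Omega$ is a union of translates of the maximal intervals of $U_{h-1}$. Their first and last cells are null by admissibility. So all of $\Omega$ is null by Lemma \ref{null}(3).

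Suppose now that the translates of $T_0,\dots,T_j$ form a resolved set. Up to translation $T_{j+1}$ has finitely many runs of new cells. Add them one run at a time, each from left to right. When a cell $L$ is added, the translates of $T_0,\dots,T_j$ are null by Lemma \ref{null}(2). The translates of the left neighbour of $L$ are null because a step is nearly linear. All other cells of $\Omega$ are then null by Lemma \ref{null}(3). After finitely many slices we have reached all cells.
\end{proof}

\section{The Calabi-Yau order}\label{cy}

\begin{theorem}\label{nccr}
If $A\in\cE$ is rigid and its translates generate $\cD$, then $\Lambda=\End_R(M(A))$ is an NCCR of $R$.
\end{theorem}

The theorem is the combination of Lemmas \ref{cm} and \ref{gldim} below.

\subsection{The Cohen-Macaulay property}
\begin{lemma}\label{cm}
If $A\in\cE$ is rigid, then $\Lambda$ is a maximal Cohen-Macaulay $R$-module.
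\end{lemma}
\begin{proof}
Let $H=\cHom(A,A(m))$, so that $E(H)=E(H^\vee)=0$. We first show that $I(H)$ is free over $B$. It has the presentation $Q^0\to Q^1\to I(H)\to0$. So $\Ext^1_B(I(H),B)$ is a torsion submodule of the cokernel of
\[
\bigoplus_cH_c^\vee\to\bigoplus_{cc'}(H_c\cap H_{c'})^\vee.
\]
Using a common basis on each side we see that
\[
(H_c\cap H_{c'})^\vee=H_c^\vee+H_{c'}^\vee=(H_c^\vee\oplus H_{c'}^\vee)/(H_c^\vee\cap H_{c'}^\vee).
\]
Taking the cokernel identifies the two copies of each $H_c^\vee$. Hence the cokernel is $H^1Q(H^\vee)=I(H^\vee)$, which is torsion free, and so $\Ext^1_B(I(H),B)=0$. By Lemma \ref{hereditary} the graded module $I(H)$ is projective, hence free.

Summing over $m$ gives an exact sequence of $R$-modules
\[
0\to\Lambda\to\mathbf Q^0\to\mathbf Q^1\to\mathbf I\to0.
\]
The middle terms have one summand for each side or node. If that side or node lies in $C_x$, with $0\ne x\in\Z^2$, then $r_x\in\m$ acts bijectively on the summand. So the middle terms have no local cohomology at $\m$, and $H^k_\m(\Lambda)=H^{k-2}_\m(\mathbf I)$. This vanishes for $k<n+2$, because $t_1,\dots,t_n$ is a regular sequence on $\mathbf I$. As $\Lambda$ is graded, the lemma follows.
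\end{proof}

\subsection{Finite global dimension}
\begin{lemma}\label{standard}
For every new cell $L$ of $T_{j+1}$ there is an object $\Delta_L\in\cD$ with the following properties.
\begin{enumerate}
\item There is a map $L\to\Delta_L$ whose cone is generated by $T_j$ and the cells preceding $L$ in its run.
\item $\Hom^*(W,\Delta_L)=0$ if $W\in T_k$ with $k\le j$, if $W$ precedes $L$ in its run, or if $W$ lies in another run of $T_{j+1}$.
\item In each slice, $\Hom^*(W,\Delta_L)=0$ for all but finitely many $W$.
\item $\Hom^*(\Delta_L,\Delta_L)$ is zero, or it is the quotient of $B$ by one or two variables, in cohomological degree $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Let $\nabla$ be a complex of cells from $T_j\cup T_{j+1}$ that is exact on $C^-$. By Lemma \ref{time}(2), $\Hom^*(T_k,\nabla)=0$ for $k\le j$. Suppose that the increments of a cell $W$ are all $\le$, or all $\ge$, those of every term of $\nabla$. By Lemma \ref{line}(1), $\Hom^*(W,\nabla)$ is then computed at the left or right node, so it vanishes. This applies to almost all cells of any slice. For the complexes below it also applies to the cells in other runs.

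\emph{Case CL.} Let $e,e'$ have colours $i,i'$, and let $1_i$ be the indicator function of $P_i$. Take
\[
\Delta_L=\big[L_\chi\to L_{\chi_-+1_i}\oplus L_{\chi_+}\to L_{\chi'+1_i}\big],
\]
with inclusions as maps and one minus sign. On $C^-$ this is \eqref{koszul}, so (1)--(3) hold and $\Hom^*(\Delta_L,\Delta_L)=\Hom^*(L_{\chi'+1_i},\Delta_L)$.

Suppose that $i\ne i'$. Let $f$ and $f'$ be the upper sides raised together with $e$ and $e'$. If $f$ precedes $f'$ on $C^+$, the complex is exact on $C^+$ as well and $\Delta_L=0$. Otherwise a node between $f'$ and $f$ is a minimum of $\chi-\chi'$, so $\Ext^1(L_{\chi'},L_\chi)=0$. Then we obtain the complex $t_it_{i'}B\to t_{i'}B\oplus t_iB\to B$, with cohomology $B/(t_i,t_{i'})$.

If $i=i'$, then $\chi-\chi'$ is supported on one polygon, so again it has a minimum. We obtain $t_iB\to t_iB\oplus t_iB\to B$, with cohomology $B/(t_i)$.

\emph{Case CU.} Put $\nabla_h=[L_{\chi_h}\to L_{\chi_h+y}]$. This complex is exact on $C^-$, so $\Hom^*(\nabla_g,\nabla_h)=\Hom^*(L_{\chi_g+y},\nabla_h)$. By Lemmas \ref{time}(3) and \ref{ext} this is the cohomology of $Q^+(L_\psi)/Q^+(L_{\psi-y})$, where $\psi=\chi_h-\chi_g$.

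Let $[c,c']$ be the interval of nodes of $C^+$ on which $y=1$. The function $\psi$ vanishes on $P_i$. In each degree the quotient complex is therefore zero, or it is the chain complex of $Z\cap[c,c']$ relative to $c$ and $c'$, up to quasi-isomorphism. All increments of $\psi$ have the same sign. So there is cohomology only in degree zero, and with $\bar B=B/(t_i)$ we get
\[
\Hom(\nabla_g,\nabla_h)=\begin{cases}(L_\psi)_c\otimes_B\bar B&\text{if }g\le h,\\(L_\psi)_{c'}\otimes_B\bar B&\text{if }g\ge h.\end{cases}
\]
Composition is multiplication of monomials. Indeed this holds for morphisms induced by maps of line bundles, and every monomial has a nonzero multiple of this kind.

Let $\Delta_0=\nabla_0$, and for $h>0$ let $\Delta_h$ be the cone of the generator $\nabla_{h-1}\to\nabla_h$. By the formula, $\Hom^*(\nabla_g,\Delta_h)=0$ for $g<h$. For $h>0$ let the step $\chi_h-\chi_{h-1}$ have colour $i'\neq i$. Then $\Hom^*(\nabla_h,\Delta_h)$ is $\bar B/(t_{i'})$ if this step raises a side in $[c,c']$, and it is zero otherwise. For $h=0$ it is $\bar B$. So $\Delta_h$ has the required properties for the cell $\chi_h+y$.
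\end{proof}

\begin{lemma}\label{gldim}
Under the assumptions of Theorem \ref{nccr}, $\Lambda$ has finite global dimension.
\end{lemma}
\begin{proof}
The translates of $A$ generate $\cD$ and have no morphisms of nonzero cohomological degree. By Keller's theorem \cite{Ke}, $\cD$ is the category of perfect complexes of $\Z^{n+2}$-graded $\Lambda$-modules. We show that it contains every finite-dimensional graded module $S$. Only finitely many cells $W$ have $\Hom^*(W,S)\ne0$. So there are $a<b$ with $\Hom^*(T_j,S)=0$ for $j\le a$ and for $j\ge b$.

For $a\le j\le b$ we construct a triangle $F\to S\to S'\to F[1]$ with $\Hom^*(T_k,S')=0$ for all $k\le j$. Here $F$ will be generated by finitely many objects $\Delta_L$, for new cells $L$ of $T_{a+1},\dots,T_j$. For $j=a$ take $F=0$.

Suppose the triangle is given for $j$. By Lemma \ref{standard}(3), only finitely many runs of $T_{j+1}$ contain a cell with a nonzero morphism to a shift of $S'$. We treat these runs in turn, each from left to right. When we reach a cell $L$, we have $\Hom^*(\Delta_L,S')=\Hom^*(L,S')$ by (1), and this is a finitely generated $B$-module. By (4), $\RHom(\Delta_L,S')$ is perfect over $\End(\Delta_L)$. Replace $S'$ by the cone of
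\[
\Delta_L\otimes^{\mathbf L}_{\End(\Delta_L)}\RHom(\Delta_L,S')\to S'.
\]
By (2) this does not affect the earlier slices, the preceding cells or the other runs, and now $\Hom^*(L,S')=0$. The octahedral axiom gives the triangle for $j+1$.

For $j=b$ we get $\Hom^*(T_b,F)=0$. By Lemmas \ref{time}(3) and \ref{generate}, $F$ restricts to zero in $\cD^+$. By Lemma \ref{time}(3) again, $\Hom^*(T_k,F)=0$ for all $k\ge b$. Hence $\Hom^*(W,S')=0$ for all cells $W$. So $S'=0$ and $S\cong F$ is perfect.

Thus the graded simple modules, finitely many up to shift, have finite projective dimension. By minimal resolutions the graded global dimension is finite. An arbitrary module $N$ has a Koszul resolution of length $n+2$ by sums of copies of the graded module $N\otimes\C[\Z^{n+2}]$. So the global dimension is finite as well.
\end{proof}

\section{Admissible orders and the main theorem}\label{orders}

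\begin{theorem}\label{main}
The ring $R$ has an NCCR, defined by a graded module, in each of the following cases:
\begin{enumerate}
\item $n\le2$;
\item $P_2,\dots,P_n$ are centrally symmetric;
\item every $P_i$ is a triangle or is centrally symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{generator} and \ref{nccr} it suffices to find an admissible order. We may use any offsets for which $0$ is not critical, because a small generic perturbation does not change $T_0$. Note that the proof of Lemma \ref{time}(1) does not use genericity. In cases (2) and (3) we give opposite sides of a centrally symmetric $P_i$ the same offset, and we always take $p_i=p$ for such a polygon.

\emph{Cases (1) and (2).} If $n=1$, every unimodal function has a minimum and any order is admissible. So let $n\ge2$. In both cases we have $p_2=\dots=p_n$. For a cell $L$ of $T_0$, the possible coordinates $p_1$ and $p_2$ at time $0$ range over bounded open intervals $J_1(L)$ and $J_2(L)$. Here $p_1$ is chosen independently of $p$, also if $P_1$ happens to be symmetric. Let
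\[
J(L)=J_1(L)-J_2(L)
\]
be the open interval of possible values of $p_1-p_2$. It has two properties.

First, $J(L)\cap J(L')\ne\emptyset$ if $L'$ is the right neighbour of $L$. Indeed each $J_k(L')$ either equals $J_k(L)$ or is adjacent to it on the right. Take $x_k\in J_k(L)$ in the first case, and let $x_k$ be the common endpoint in the second. Then $x_1-x_2$ lies in both $J(L)$ and $J(L')$.

Second, $J(L)\cap J(W)\ne\emptyset$ implies $\Ext^1(L,W(m))=0$ for all $m=(m_1,m_2)$. For $m_2\ge0$ this is Lemma \ref{time}(1). Let $m_2<0$ and write $\cHom(L,W(m))=L_\psi$. By the proof of that lemma, $\psi$ is unimodal and attains its least value on each $P_i$ on the upper path. By assumption we can choose coordinates of $L$ and $W(m)$ in which all $p_i$ differ by the same number $d$. On every upper side, $\psi(e)$ then weakly has the sign of $d+m_2h_e/w_e$. This quantity is nondecreasing along $C^+$. So $\psi$ has a minimum and Lemma \ref{line}(1) applies.

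Now order the classes of cells by decreasing $\sup J$. Put $s=\sup J(L_h)$, and let $W$ be an end of $U_{h-1}$, with neighbour $W'\notin U_{h-1}$. Then
\[
\inf J(W)<\sup J(W')\le s\le\sup J(W).
\]
So $J(W)$ and $J(L_h)$ both contain all numbers slightly smaller than $s$. The order is admissible.

\emph{Case (3).} Take all offsets within a small distance $\eta$ of $1/2$. If a triangle has two lower sides, let their offsets sum to $1$. For a generic choice subject to these conditions, $0$ is not critical. We claim that every cell of $T_0$ satisfies
\[
|\chi(e)-pw_e|<1\quad\text{for all sides }e.
\]
This is clear for lower sides and for centrally symmetric polygons. Consider a triangle with lower sides $e,e'$ and upper side $f$. Then $\chi(f)-pw_f$ is the sum of a number in $(\delta_e-1,\delta_e)$ and a number in $(\delta_{e'}-1,\delta_{e'})$, so it lies in $(-1,1)$. Consider next a triangle with lower side $e$ and upper sides $f,f'$, and put $\theta=w_f/w_e<1$. Then
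\[
\chi(f)-pw_f=\theta(\chi(e)-pw_e)+(1-\theta)(\chi(f)-p_iw_f)-\theta(\chi(f')-p_iw_{f'}).
\]
This has absolute value at most $(1+\theta)(1/2+\eta)$, which is less than $1$ for small $\eta$. The claim follows.

The trivial line bundle is the cell of $T_0$ with $p=0$. Start with it and list one period of $T_0$ from left to right. The ends of $U_{h-1}$ are translates of the trivial bundle and of $L_{h-1}$. Both differ from $L_h$ by a nearly linear function, so the order is admissible by Lemma \ref{line}(3).
\end{proof}

\begin{corollary}\label{prismatoid}
Let $P$ be a three-dimensional lattice polytope whose vertices lie in two parallel planes. Then the Gorenstein toric fourfold defined by $P$ has an NCCR. In particular this holds if $P$ has lattice width one.
\end{corollary}
\begin{proof}
We can choose the planes to be rational, and then write $P$ as the convex hull of $P_1\times\{0\}$ and $P_2\times\{h\}$. For $h=1$ the ring is $R$ and Theorem \ref{main}(1) applies. If one $P_i$ is a point, use the case $n=1$ and adjoin a variable.

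For general $h$ the ring is $R^G$, for a subgroup $G$ of order $h$ of the torus. The ray generators are primitive in both lattices, so $R^G\subset R$ is \'etale in codimension one. The skew group algebra $\Lambda\rtimes G$ is Cohen-Macaulay and has finite global dimension. Its natural map to $\End_{R^G}(M(A))$ is an isomorphism in codimension one, and hence an isomorphism.
\end{proof}

Suppose that the Gorenstein toric threefold of a polygon $P$ has an isolated singularity. By \cite{Al}, the reduced components of its versal base correspond to the maximal decompositions $P=P_1+\dots+P_n$ into lattice polygons. The family over such a component is $(t_2-t_1,\dots,t_n-t_1):\Spec R\to\C^{n-1}$. Its general fibre is smooth exactly when every $P_i$ is a primitive segment or a unimodular triangle. So Theorem \ref{main}(3) gives the following.

\begin{corollary}\label{smoothing}
The total space of every smoothing component of an isolated Gorenstein toric threefold singularity has an NCCR.
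\end{corollary}

\begin{remark}\label{open}
Sections \ref{bundles}--\ref{cy} hold for arbitrary polygons. What is missing in general is a way to resolve the first slice. For three arbitrary polygons the number $p_1-p_2$ must be replaced by a vector, and the sorting argument no longer applies. We do not know whether all Cayley sums of polygons have an NCCR.
\end{remark}

\section{Examples}

\begin{example}
Let $P_1$ be the standard triangle and $P_2=3P_1$. Then
\[
R=\C[t_1,t_2,x,y,w]/(xyw-t_1t_2^3).
\]
This is the singularity of \cite[\S10.1]{SV1} and \cite{SV2}, which has no toric NCCR. Add any number of further triangles $P_3,\dots,P_n$. Inverting $t_3,\dots,t_n$ gives a Laurent extension of the ring above, so the new singularity has no toric NCCR either. It has an NCCR by Theorem \ref{main}(3). Thus the extensions in our construction cannot be avoided in any dimension greater than three.
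\end{example}

\begin{example}
Let $P_1$ and $P_2$ be $k$-gons whose outer normals alternate around the circle. Their Cayley sum is an antiprism, and the class group has rank $2k-4$. Every vertex lies on four edges. A triangulation without interior edges would have a tree as dual graph, and a leaf would give a vertex on only three edges. So every crepant resolution by a toric stack has a fibre of dimension at least two, and the criterion of \cite{SV2} does not apply. Theorem \ref{main}(1) gives an NCCR for all of these polytopes.
\end{example}

\begin{example}
Let $P_1,\dots,P_n$ be arbitrary unimodular triangles, with $n\ge3$. Then $R$ is the invariant ring of a torus of rank $2n-2$ acting on $\C^{3n}$. The character lattice is $(\Z^2)^n$ modulo the diagonal, and the three weights of $P_i$ span the $i$-th summand and add up to zero. The $3n$ weights therefore lie on $3n$ different lines. Quasi-symmetry asks that the weights on each line sum to zero, so it fails on every one of these lines. Theorem \ref{main}(3) gives an NCCR.
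\end{example}

\end{document}
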